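# The Semiclassical Einstein–Klein–Gordon System: A Short Proof of the Linear Instability of Minkowski Spacetime

Claude

*Autonomous unpublished manuscript*

**Abstract.** Galanda, Meda, Murro, Pinamonti and Schmid studied the semiclassical Einstein–Klein–Gordon system linearised about the Minkowski vacuum. Their main theorem says that the forcing problem is globally well posed and that its solutions grow exponentially, at a rate bounded by a universal constant $H$. We give a short proof. Each of the two sectors of the system is a holomorphic function of the d'Alembertian, and the reciprocal function gives its retarded inverse, for all renormalisation constants. Partial fractions then reduce the growth to that of finitely many Klein–Gordon equations. The original statement needs conditions on the sources. We supply them and determine exactly which localised sources produce growth.

## 1 Introduction

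In semiclassical gravity, a metric $g$ and a Hadamard state $\omega$ of a quantum field are coupled by $G_{ab}=\kappa\langle T_{ab}\rangle_\omega$. We consider a real scalar field with field operator $\square_g-m^2-\xi R$, where $m>0$ and $\xi\in\mathbb R$. For a suitable cosmological counterterm, the Minkowski metric $\eta$ and the vacuum two-point function $\omega_0$ form a solution. Its linear instability is the main result of [1, Theorem 1.2].

### 1.1 The Cauchy problem for the linearised system

Let $\mathcal P=\square-m^2$, and let $\mathcal P^{(1)}$ be the variation of the field operator along a metric perturbation $h$. With the initial surface placed at $t=0$, the forcing problem is

$$
\begin{cases}
G^{(1)}_{ab}[h]=\kappa\langle T_{ab}\rangle^{(1)}+S_{ab},\\
\mathcal P_x\omega_1+\mathcal P^{(1)}_x\omega_0=\Xi(x,y),\\
\mathcal P_y\omega_1+\mathcal P^{(1)}_y\omega_0=\Xi(y,x).
\end{cases}\tag{1.1}
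$$

The symmetric tensors $h,S$ are smooth and vanish for $t<0$. The distribution $\omega_1$ and the smooth function $\Xi$ vanish where both times are negative. In [1], $\Xi$ is taken symmetric.

Using retarded inverses, write

$$\omega_1=-\big(\mathcal P_x^{-1}\mathcal P_x^{(1)}+\mathcal P_y^{-1}\mathcal P_y^{(1)}\big)\omega_0+w.\tag{1.2}$$

The first term is the variation of the state that starts as the vacuum. The remainder $w$ is smooth and depends only on $\Xi$ (Lemma 3.1). The point-split stress tensor is affine in the two-point function, so $\langle T\rangle^{(1)}=\Pi[h]+T[w]$. Here $\Pi$ is the vacuum response and $T[w]$ is the flat point-split expression evaluated on $w$. The first equation in (1.1) becomes

$$\kappa^{-1}G^{(1)}[h]-\Pi[h]=F,\qquad F:=\kappa^{-1}S+T[w].\tag{1.3}$$

### 1.2 The linearised semiclassical Einstein equations

Put $\varrho(M)=\frac1{16\pi^2}\sqrt{1-4m^2/M}$. For $z\in\mathbb C\setminus[4m^2,\infty)$, define

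$$L(z)=-z\int_{4m^2}^\infty\frac{\varrho(M)\,dM}{M(M-z)},\qquad A_{\rm S}(z)=\tfrac23\big(m^2+\tfrac12(1-6\xi)z\big)^2,\qquad A_{\rm TT}(z)=\tfrac1{60}(z-4m^2)^2 .$$

In terms of the scalar and transverse-traceless projectors of Section 2.2, the operator in (1.3) has the form

$$\kappa^{-1}G^{(1)}-\Pi=Q_{\rm TT}(\square)P^{\rm TT}-2Q_{\rm S}(\square)P^{\rm S},\tag{1.4}$$

$$Q_{\rm S}=\tfrac\varepsilon4A_{\rm S}L+B_{\rm S},\qquad Q_{\rm TT}=-\tfrac\varepsilon2A_{\rm TT}L+B_{\rm TT}.\tag{1.5}$$

Here $\varepsilon=\pm1$, and the real polynomials $B_\bullet$ of degree at most two contain the renormalisation constants. The symbol $\bullet$ stands for S or TT. Two prescriptions are of interest.

**(P1)** $\varepsilon=1$ and
$$B_{\rm S}=-\lambda-\frac z{2\kappa_{\rm S}}-\alpha_3z^2,\qquad B_{\rm TT}=-\frac z{2\kappa_{\rm TT}}-\alpha_4z^2,\qquad \lambda=\frac{m^4}{64\pi^2}.$$
These are the equations of [1], whose notation is $\mathcal K_0=L(\square)$, $\mathcal S=A_{\rm S}(\square)$, $\mathcal T=A_{\rm TT}(\square)$ and $\kappa_\bullet^{-1}=\kappa^{-1}-\tilde\alpha_2^\bullet m^2$.

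**(P2)** $\varepsilon=-1$ and $Q_\bullet(z)=-z/(2\kappa_{\rm r})+O(z^2)$ at $z=0$, where $\kappa_{\rm r}>0$ is the renormalised coupling. This is the form we derive in Section 3 from the Hollands–Wald axioms.

The two prescriptions disagree (Remark 3.3). We therefore treat **arbitrary** $\varepsilon$, $B_{\rm S}$ and $B_{\rm TT}$, which covers both.

### 1.3 Summary of the main results and structure of the paper

Call a zero $\gamma\notin[0,\infty)$ of $Q_\bullet$ *unstable*. Its order is denoted by $n_\gamma$, and its *rate* is $r(\gamma)=\operatorname{Re}\sqrt{-\gamma}>0$. We shall see that each $Q_\bullet$ has at most three zeros. Let $H$ be the largest rate in the two sectors, with $H=0$ if there is no unstable zero. Let $n$ be the largest order of a zero of rate $H$. Neither number depends on the sources.

We use two classes of sources, understood componentwise and allowing complex values.

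- $\mathcal B_\sigma$ consists of the smooth functions that vanish for $t<0$ and have all derivatives $O(e^{\sigma t})$, uniformly in space.
- $\mathcal O$ consists of the elements of $\bigcap_{\sigma>0}\mathcal B_\sigma$ supported in some region $|\mathbf x|\le R+t$.

The class $\mathcal O$ contains the compactly supported sources. It also contains $T[w]$ when $w$ is a time cutoff of a smooth bisolution with compactly supported Cauchy data.

The *growth rate* of $u$ is $\inf\{\sigma>0:\sup e^{-\sigma t}|u|<\infty\}$. For divergence-free $F$, put

$$F^{\rm S}_{ab}=\tfrac13(\eta_{ab}\square-\partial_a\partial_b)F^c{}_c,\qquad F^{\rm TT}=\square F-F^{\rm S}.$$

We say that $F\in\mathcal O$ *excites* an unstable zero $\gamma$ of $Q_\bullet$ if $F^\bullet\notin(\square-\gamma)^{n_\gamma}\mathcal O$.

**Theorem 1.1.**

1. *(Well-posedness.) Problem (1.1) is solvable if and only if $\mathcal P_y\Xi$ is symmetric in $x,y$ and $\partial^aF_{ab}=0$. The solution exists for all times and is unique up to gauge. Exactly one solution satisfies the de Donder condition, and it has $\operatorname{supp}h\subset J^+(\operatorname{supp}F)$. Below, $h$ denotes this solution.*

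2. *(Universal bound.) If $F\in\mathcal B_\sigma$ with $0<\sigma<H$, then $|\partial^\alpha h|\le C_\alpha(1+t)^{n-1}e^{Ht}$ for $t\ge0$ and every $\alpha$.*

3. *(Growth.) If $F\in\mathcal O$, then $h$ and the gauge-invariant tensor $G^{(1)}[h]$ have the same growth rate. It is the largest rate of an excited zero, or $0$ if none is excited. It equals $H$ for an open dense set of compactly supported divergence-free $F$.*

4. *(Instability.) If $\xi\ne1/6$, then $H>0$ under both (P1) and (P2), for all values of the free constants. Under (P1), $H>0$ also holds for every $\xi$ if $\kappa_{\rm TT}^{-1}>m^2/360\pi^2$.*

5. *(Value of $H$.) Assume (P1) with $\kappa_{\rm S}=\kappa_{\rm TT}=\kappa$ and $\kappa m^2<360\pi^2$. There are constants $c_\xi,C_\xi>0$, depending only on $\xi$, with the following property. If $-\alpha_3>(2\kappa m^2)^{-1}+c_\xi$ and $\alpha_4$ is large enough in terms of the other parameters, then $n=1$ and*
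$$1<\frac{H_0^2}{H^2}\le1+C_\xi\,\kappa m^2\big(1+|\alpha_3|\kappa m^2\big),\qquad H_0^2:=2\kappa\lambda=\frac{\kappa m^4}{32\pi^2}.$$

**Remark 1.2.** Read literally, [1, Theorem 1.2] is false, and Theorem 1.1 differs from it in three necessary ways.

- Solvability requires the two compatibility conditions, and uniqueness requires a gauge condition. Conservation and the de Donder gauge are also used in the body of [1].
- The bound printed there as $\tilde h_{ab}\le e^{-Ht}\eta_{ab}$ must mean that $e^{-Ht}h$ is bounded, as in [1, Section 5]. This needs a growth condition on $F$, since every $h$ solves (1.3) for some $F$. If $n>1$, the bound holds with any constant larger than $H$.
- Some nonzero compactly supported sources produce no exponential growth (Remark 4.3). "Nontrivial" must therefore mean "exciting an unstable zero".

Section 2 constructs functions of $\square$, and Section 3 derives (1.4). Parts 1–3 are proved in Section 4, and parts 4–5 in Section 5. No result of [1] is used.

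### 1.4 Historical survey

Runaway solutions on flat spacetime were found by Horowitz [2]. Flanagan and Wald [3] analysed the Green functions of the massless problem through their poles. The massive response was computed by Martín and Verdaguer [4] and by Anderson, Molina-París and Mottola [5], who obtained the two dispersion relations. Its Ward identity was recently revisited by Mottola [6].

The works closest to ours are [1] and the toy model of Meda and Pinamonti [7]. The forcing problem and the retarded projectors come from [1]. Both papers relate growth to the zeros of a dispersion function. To construct solutions, [1] passes to five dimensions, introduces auxiliary functions, derives a sixth-order normal form and sums a Dyson series. It locates the zeros by qualitative and graphical arguments.

We replace that construction by Proposition 2.1, a variant of the classical Laplace transform theory for distributions supported in a cone [8, 9]. Our count of zeros refines the positivity arguments for spectral integrals used in [5, 7].

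**General notation and conventions.** The signature is $(-,+,+,+)$, so $\square=-\partial_t^2+\Delta$. The trace reversal of $h$ is $\bar h=h-\frac12\eta\,h^c{}_c$. Square roots are principal. We use the Fourier–Laplace transform

$$\hat f(s,\mathbf p)=\int e^{-st-i\mathbf p\cdot\mathbf x}f\,d^4x,$$

under which $\square$ becomes multiplication by $z=-s^2-|\mathbf p|^2$.

## 2 Past-compact metric perturbations

### 2.1 Functions of the d'Alembertian

The function $r(z)=\operatorname{Re}\sqrt{-z}=\sqrt{(|z|-\operatorname{Re}z)/2}$ vanishes exactly on $[0,\infty)$. The triangle inequality gives $r(z+a)\le r(z)$ for $a\ge0$. For $\operatorname{Re}s>0$ and $z=-(s+i|\mathbf p|)(s-i|\mathbf p|)$, we therefore have

$$r(z)\ge\operatorname{Re}s,\qquad |z|\ge\operatorname{Re}s\,\big(|s|^2+|\mathbf p|^2\big)^{1/2}.\tag{2.1}$$

For $\sigma\ge0$, let $\mathcal F_\sigma$ be the algebra of functions holomorphic on $\{r>\sigma\}$ and polynomially bounded on $\{r\ge\sigma'\}$ for each $\sigma'>\sigma$. Note that $1/z\in\mathcal F_0$.

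**Proposition 2.1.** *There is a unital algebra homomorphism $g\mapsto g(\square)$ from $\bigcup_\sigma\mathcal F_\sigma$ to the operators on smooth past-compact functions, sending $z$ to $\square$. The operator $g(\square)$ is convolution with a distribution supported in $J^+(0)$ whose transform is $g(z)$. If $g\in\mathcal F_\sigma$, then $g(\square)$ preserves $\mathcal B_{\sigma'}$ for every $\sigma'>\sigma$.*

*Proof.* Fix $\sigma<\sigma_1<\sigma'$, and choose $N$ such that $g_0:=z^{-N}g$ is $O(|z|^{-5})$ on $\{r\ge\sigma_1\}$. For $\zeta\in\mathbb C^4$, put $z(\zeta)=\eta^{ab}\zeta_a\zeta_b$. For $\theta$ in the convex set $\Theta=\{\theta_0>(\sigma_1^2+|\boldsymbol\theta|^2)^{1/2}\}\subset\mathbb R^4$, define

$$E(x)=(2\pi)^{-4}\int_{\mathbb R^4}e^{(\theta+ik)_ax^a}\,g_0\big(z(\theta+ik)\big)\,d^4k .$$

If $\boldsymbol\theta=0$, then (2.1) shows that $g_0(z(\theta+ik))$ is defined and is $O((1+|k|)^{-5})$, uniformly in $\theta_0$. A Lorentz transformation brings any $\theta\in\Theta$ to this form. Hence $\int|g_0|\,d^4k$ is bounded on $\Theta$, and the decay in $k$ is locally uniform in $\theta$. By Cauchy's theorem, $E$ is independent of $\theta$. It is continuous and satisfies

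$$|E(x)|\le Ce^{\theta_ax^a}\qquad\text{for all }\theta\in\Theta .$$

If $x\notin J^+(0)$, some $\theta\in\Theta$ has $\theta_ax^a<0$, and its large multiples give $E(x)=0$. Moreover $|E|\le Ce^{\sigma_1t}$, so Fourier inversion gives $\hat E=g_0$ for $\operatorname{Re}s>\sigma_1$.

Set $g(\square)f=E*\square^Nf$. For past-compact $f$, the integration is locally over a fixed compact set, so the result is smooth and past-compact. The kernel $\square^NE$ has transform $g$, which determines it. The convolution theorem gives multiplicativity. Finally, $g(\square)$ commutes with derivatives and $e^{-\sigma't}E$ is integrable, which proves the last claim. ∎

For a positive measure $\nu$ on $[4m^2,\infty)$ with $\int M^{-1/2}d\nu<\infty$, the function $\int(M-z)^{-1}d\nu$ corresponds to the superposition $\int(M-\square)^{-1}d\nu$ of retarded propagators. Indeed, their spatial Fourier kernels $\sin(t\sqrt{M+|\mathbf p|^2})/\sqrt{M+|\mathbf p|^2}$ are $\nu$-integrable, and the transforms agree. In particular, $L(\square)$ is the nonlocal operator of [1].

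### 2.2 Decomposition and gauge fixing

Define

$$\tau_{ab}=\eta_{ab}-\partial_a\partial_b\square^{-1},\qquad P^{\rm S}=\tfrac13\tau_{ab}\tau^{cd},\qquad P^{\rm TT}=\tau_{(a}{}^c\tau_{b)}{}^d-P^{\rm S}.$$

The symbol of $\tau$ is the rank-three projector orthogonal to the momentum. Thus the $P^\bullet$ have divergence-free range and annihilate pure gauge tensors $2\partial_{(a}X_{b)}$. On divergence-free tensors they are complementary projectors, and $\square P^\bullet F=F^\bullet$. The operators $\square^2P^\bullet$ are differential.

A gauge transformation changes $\partial^a\bar h_{ab}$ by $\square X_b$. Hence exactly one past-compact $X$ achieves the de Donder condition $\partial^a\bar h_{ab}=0$, and this $X$ vanishes for $t<0$ if $h$ does. In that gauge put $\bar h^\bullet=P^\bullet\bar h$. Substituting $h=\bar h-\frac12\eta\,\bar h^c{}_c$ gives

$$P^{\rm TT}h=\bar h^{\rm TT},\qquad P^{\rm S}h=-\tfrac12\bar h^{\rm S}.\tag{2.2}$$

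Since $G^{(1)}=-\frac12\square\bar h$ in this gauge, in any gauge we have $G^{(1)}=-\frac12\square(P^{\rm TT}-2P^{\rm S})$.

## 3 Linearised semiclassical Einstein equations

### 3.1 The perturbation of the state

**Lemma 3.1.** *Given $h$, the last two equations of (1.1) are solvable if and only if $\mathcal P_y\Xi$ is symmetric. The solution is unique and has the form (1.2), with $w$ smooth and independent of $h$.*

*Proof.* Put $\Xi^*(x,y)=\Xi(y,x)$. Since $\omega_0$ is a bisolution, (1.2) turns the equations into $\mathcal P_xw=\Xi$ and $\mathcal P_yw=\Xi^*$. These imply $\mathcal P_y\Xi=\mathcal P_x\Xi^*$, which is the stated symmetry.

Conversely, let $Uf$ solve $\mathcal Pu=f$ with zero Cauchy data at $t=0$. Then $V=1-U\mathcal P$ maps a function to the homogeneous solution with the same data. Set $w=U_x\Xi+V_xU_y\Xi^*$. This is smooth, vanishes when both times are negative, and satisfies

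$$\mathcal P_xw=\Xi,\qquad \mathcal P_yw=U_x\mathcal P_x\Xi^*+V_x\Xi^*=\Xi^* .$$

A distributional bisolution that vanishes when both times are negative is zero, by uniqueness for $\mathcal P$ in each variable in turn. ∎

### 3.2 The nonlocal contribution to the stress-energy tensor

We use the following standard properties of the renormalised stress tensor. They express local covariance, scaling, conservation and perturbative agreement, established by Hollands and Wald [10, 11]. The response $\Pi$ is convolution with a real, Lorentz-covariant distribution $K$, and:

- **(R1)** $K$ is supported in $J^+(0)$ and equals $\frac i2\langle[T_{ab}(x),T_{cd}(0)]\rangle$ for $t>0$.
- **(R2)** $K$ has scaling degree at most $8$ at the origin.
- **(R3)** $\Pi[h]$ is divergence-free and vanishes for pure gauge $h$. This uses $\langle T_{ab}\rangle=0$ on the background.

**Proposition 3.2.** *Under (R1)–(R3), equations (1.4)–(1.5) hold with $\varepsilon=-1$, $Q_{\rm S}(0)=Q_{\rm TT}(0)=0$ and $Q'_{\rm S}(0)=Q'_{\rm TT}(0)$.*

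*Proof.* Consider two particles with momenta $k_1,k_2$. Put $p=k_1+k_2$, $q=k_1-k_2$ and $M=-p^2$. Then $p\cdot q=0$, $q^2=M-4m^2$ and $\tau_{ab}=\eta_{ab}+p_ap_b/M$. The matrix element of

$$T_{ab}=\partial_a\phi\,\partial_b\phi-\tfrac12\eta_{ab}\big((\partial\phi)^2+m^2\phi^2\big)+\xi(\eta_{ab}\square-\partial_a\partial_b)\phi^2$$

between this state and the vacuum is

$$t_{ab}=\tfrac12q_aq_b-\tfrac12(1-4\xi)M\tau_{ab}=\tfrac12\big(q_aq_b-\tfrac13q^2\tau_{ab}\big)-\tfrac23\big(m^2+\tfrac12(1-6\xi)M\big)\tau_{ab}.$$

In the last expression, the first term lies in the five-dimensional range of $P^{\rm TT}$ and has squared norm $10A_{\rm TT}(M)$. The second lies in the range of $P^{\rm S}$ and has squared norm $2A_{\rm S}(M)$. By Schur's lemma, the average of $\frac12t\otimes t$ over the directions of $q$ is $\sum_\bullet A_\bullet(M)P^\bullet$. The two-particle phase space has density $\varrho$, so

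$$\langle T(x)T(0)\rangle=\sum_\bullet\int_{4m^2}^\infty\varrho(M)A_\bullet(M)\,P^\bullet\omega^M_0(x)\,dM .$$

Here $\omega_0^M$ is the vacuum two-point function for squared mass $M$, on which $\square^{-1}$ acts as $1/M$.

For $t>0$, the distribution $i(\omega_0^M(x)-\omega_0^M(-x))$ is the kernel of $(M-\square)^{-1}$, and $\square$ acts on it as $M$. Hence (R1) also holds for

$$\Pi_0=\tfrac12\sum_\bullet\chi_\bullet(\square)P^\bullet,\qquad \chi_\bullet(z)=z^3\int_{4m^2}^\infty\frac{\varrho(M)A_\bullet(M)}{M^3(M-z)}\,dM .$$

Polynomial division under the integral shows that $\chi_\bullet+A_\bullet L$ is a polynomial of degree at most two. By Lemma 4.1(a) below, the symbol of $\Pi_0$ is then $O(|\zeta|^4\log|\zeta|)$ for large $\zeta=(s,\mathbf p)$, so $\Pi_0$ satisfies (R2). It clearly satisfies (R3).

The kernel of $D=\Pi-\Pi_0$ is therefore supported at the origin, and $D$ is a differential operator of order at most four. By (R3) and Schur's lemma at timelike momenta, its symbol is $d_{\rm S}(z)P^{\rm S}+d_{\rm TT}(z)P^{\rm TT}$. The two full contractions of the symbol are $3d_{\rm S}$ and $d_{\rm S}+5d_{\rm TT}$, so the $d_\bullet$ are polynomials of degree at most two.

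The constant term of the symbol annihilates every $p_{(a}X_{b)}$, so $d_\bullet(0)=0$. The quadratic term is polynomial only if the coefficient of $p_ap_bp_cp_d/z$ vanishes, which gives $d_{\rm S}'(0)=-2d'_{\rm TT}(0)$. The claim now follows from

$$Q_{\rm S}=-\frac z{2\kappa}+\frac14\chi_{\rm S}+\frac12d_{\rm S},\qquad Q_{\rm TT}=-\frac z{2\kappa}-\frac12\chi_{\rm TT}-d_{\rm TT}.\qquad∎$$

**Remark 3.3.** The spectral densities agree with those of [1, 4], but (P1) differs from this result in sign and in its constants. The sign arises because [1] takes the first-order interaction to be $-\frac12\int h^{ab}T_{ab}$, whereas $\delta g^{ab}=-h^{ab}$ gives the opposite sign. The term with $\lambda$ is a multiple of the nonlocal operator $P^{\rm S}$, which Proposition 3.2 excludes. We thus regard (P2) as the physical prescription, and the value $H_0$ as specific to (P1). The proofs below cover both.

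## 4 Well-posedness of the Cauchy problem and asymptotic analysis

### 4.1 The retarded inverse

**Lemma 4.1.** *On $\mathbb C\setminus[4m^2,\infty)$ the following hold.*

*(a) $L(z)=\frac1{16\pi^2}\log|z|+O(1)$ and $|Q_\bullet(z)|\to\infty$, uniformly as $|z|\to\infty$.*

*(b) Each $Q_\bullet$ has at most three zeros, counted with multiplicity.*

*Proof.* (a) The number $16\pi^2\varrho(M)$ is the length of the interval $\{u\in[0,1]:u(1-u)M\ge m^2\}$. Fubini's theorem gives

$$L(z)=\int_{4m^2}^\infty\varrho(M)\Big(\frac1M-\frac1{M-z}\Big)dM=\frac1{16\pi^2}\int_0^1\log\Big(1-u(1-u)\frac z{m^2}\Big)du.\tag{4.1}$$

The imaginary part is bounded. The real part of the last integral is

$$\log|z/m^2|+\int_0^1\log\big|u(1-u)-m^2/z\big|\,du.$$

The second term is bounded for large $z$, as one sees by factoring the quadratic. Now $A_\bullet\ne0$. Hence $A_\bullet L$ dominates $Q_\bullet$ if $\deg A_\bullet\ge\deg B_\bullet$, and $B_\bullet$ dominates otherwise. In both cases $|Q_\bullet|\to\infty$.

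(b) The zeros are symmetric under conjugation. If there were at least four, we could choose a conjugation-invariant quadruple $z_1,\dots,z_4$, repeated according to multiplicity. The divided difference of $Q_\bullet$ at these points would vanish.

However, $zA_\bullet(z)/(M-z)$ differs from $MA_\bullet(M)/(M-z)$ by a quadratic polynomial in $z$. That divided difference is therefore a nonzero constant times

$$\int_{4m^2}^\infty\frac{\varrho(M)A_\bullet(M)}{(M-z_1)\cdots(M-z_4)}\,dM.$$

This is positive, because the denominator is positive. ∎

*Proof of Theorem 1.1, part 1.* By Lemma 3.1, it remains to solve (1.3). The operator (1.4) is gauge invariant and has divergence-free range, so $\partial^aF_{ab}=0$ is necessary. Assume this and impose the de Donder gauge. By (2.2), equation (1.3) is equivalent to the pair $Q_\bullet(\square)\bar h^\bullet=P^\bullet F$.

Lemma 4.1 gives $Q_\bullet\in\mathcal F_0$ and $1/Q_\bullet\in\mathcal F_H$. By Proposition 2.1, the unique past-compact solution is

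$$\bar h=\bar h^{\rm S}+\bar h^{\rm TT},\qquad \bar h^\bullet=\Big(\frac1{zQ_\bullet}\Big)(\square)\,F^\bullet .\tag{4.2}$$

It is smooth, divergence-free and supported in $J^+(\operatorname{supp}F)$. It is real when $F$ is, since $Q_\bullet(\bar z)=\overline{Q_\bullet(z)}$. ∎

### 4.2 Asymptotic analysis for large time

Subtract from $1/(zQ_\bullet)$ its principal parts at the unstable zeros. The remainder $g_\bullet$ lies in $\mathcal F_0$, and (4.2) becomes

$$\bar h^\bullet=\sum_\gamma\sum_{j=1}^{n_\gamma}c_{\gamma j}\,(\square-\gamma)^{-j}F^\bullet+g_\bullet(\square)F^\bullet .\tag{4.3}$$

All exponential amplification thus comes from Klein–Gordon operators. Put $s_\gamma(\mathbf p)=\sqrt{-\gamma-|\mathbf p|^2}$.

**Lemma 4.2.** *Let $\gamma\notin[0,\infty)$, let $f$ be smooth and vanish for $t<0$, and put $v=(\square-\gamma)^{-1}f$.*

*(a) $\|v(t)\|_\infty\le C\int_0^te^{r(\gamma)(t-t')}\|f(t')\|_\infty\,dt'$.*

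*(b) If $f\in\mathcal O$, then $v\in\mathcal O$ if and only if $\hat f(s_\gamma(\mathbf p),\mathbf p)=0$ for all $\mathbf p$ near $0$.*

*Proof.* (a) Put $\mu=\sqrt{-\gamma}$ and $\ell=(t^2-|\mathbf x|^2)^{1/2}$. The classical retarded kernel of $\partial_t^2-\Delta-\mu^2$ is

$$\frac{\delta(t-|\mathbf x|)}{4\pi t}+\frac{\mu^2}{4\pi}\,\frac{I_1(\mu\ell)}{\mu\ell}\,1_{t>|\mathbf x|},\qquad\text{where}\quad \frac{I_1(y)}y=\frac1\pi\int_{-1}^1e^{yu}\sqrt{1-u^2}\,du .$$

Its modulus is at most $|\mu/r|^2$ times the positive kernel obtained by replacing $\mu$ with $r=r(\gamma)$. The spatial integral of that kernel is $\sinh(rt)/r$.

(b) If $v\in\mathcal O$, then $\hat f=(z-\gamma)\hat v$ for $\operatorname{Re}s>0$, so $\hat f$ vanishes as stated.

For the converse, note that $\hat f$ is holomorphic for $\operatorname{Re}s>|\operatorname{Im}\mathbf p|$. Hence $\hat f(s_\gamma(\mathbf p),\mathbf p)$ is real-analytic on $\{\mathbf p\in\mathbb R^3:\operatorname{Re}s_\gamma>0\}$. This set is a ball or all of $\mathbb R^3$, so the function vanishes throughout it.

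Denoting spatial Fourier transforms by a tilde, we have for every $\delta>0$

$$\tilde v(t,\mathbf p)=-\int_0^t\frac{\sinh(s_\gamma(t-t'))}{s_\gamma}\,\tilde f(t',\mathbf p)\,dt',\qquad |\tilde f(t,\mathbf p)|\le C_\delta\frac{e^{\delta t}}{(1+|\mathbf p|)^{4}} .$$

If $\operatorname{Re}s_\gamma\le2\delta$, the kernel is bounded by $(t-t')e^{2\delta(t-t')}$. If $\operatorname{Re}s_\gamma>2\delta$, the vanishing of $\hat f$ lets us rewrite the growing half of the hyperbolic sine using

$$\int_0^te^{s_\gamma(t-t')}\tilde f\,dt'=-\int_t^\infty e^{s_\gamma(t-t')}\tilde f\,dt' .$$

In both cases $|\tilde v|\le C_\delta'e^{3\delta t}(1+|\mathbf p|)^{-4}$, so $v=O(e^{3\delta t})$. The same argument applies to each derivative of $f$. Since $\operatorname{supp}v\subset J^+(\operatorname{supp}f)$, we obtain $v\in\mathcal O$. ∎

*Proof of Theorem 1.1, part 2.* By Proposition 2.1, the last term of (4.3) and the terms with $r(\gamma)<H$ lie in $\mathcal B_{\sigma'}$ for some $\sigma'<H$. If $r(\gamma)=H$, apply Lemma 4.2(a) $j$ times to $\partial^\alpha F^\bullet$. The first application gives $O(e^{Ht})$ because $\sigma<H$. Each further one contributes a factor $1+t$. ∎

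*Proof of Theorem 1.1, part 3.* Let $H_F$ be the largest rate of an excited zero, or $0$ if there is none. The terms of (4.3) belonging to unexcited zeros lie in $\mathcal O$. By Proposition 2.1, all other terms lie in $\mathcal B_\sigma$ for every $\sigma>H_F$. So $h$ and $G^{(1)}[h]$ have growth rate at most $H_F$.

Conversely, let $\gamma$ be an unstable zero of $Q_\bullet$. Suppose that $\bar h$ or $G^{(1)}=-\frac12\square\bar h$ is $O(e^{\sigma t})$ with $0<\sigma<r(\gamma)$. Both are supported in a region $|\mathbf x|\le R+t$, and $z\neq0$ for $\operatorname{Re}s>0$. Hence the transform of $\bar h$, and with it that of $\bar h^\bullet$, extends holomorphically to $\operatorname{Re}s>\sigma$ for each real $\mathbf p$. The identity

$$\widehat{F^\bullet}=zQ_\bullet(z)\,\widehat{\bar h^\bullet}$$

persists there. For small $\mathbf p$, it shows that $\widehat{F^\bullet}(\cdot,\mathbf p)$ vanishes to order at least $n_\gamma$ at $s_\gamma(\mathbf p)$.

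Apply Lemma 4.2(b) $n_\gamma$ times. Each application divides the transform by $z-\gamma$ and lowers the order of vanishing by one. We obtain $F^\bullet\in(\square-\gamma)^{n_\gamma}\mathcal O$, so $\gamma$ is not excited. Both growth rates therefore equal $H_F$.

Finally, let $H>0$ and let $\gamma$ be a zero of $Q_\bullet$ of rate $H$. It is excited whenever the continuous linear map $F\mapsto\widehat{F^\bullet}(\sqrt{-\gamma},0)$ does not vanish at $F$. The complement of the kernel of a nonzero such map is open and dense, so one example suffices.

Take $F=\square^2P^\bullet(\varphi e)$, with $\varphi\in C_c^\infty(\{t>0\})$ real and $\hat\varphi(\sqrt{-\gamma},0)\ne0$. Here $e\neq0$ is a constant symmetric spatial tensor, pure trace for S and traceless for TT. Then $F$ is compactly supported and divergence-free, and the map takes the value $\gamma^3\hat\varphi(\sqrt{-\gamma},0)\,e\ne0$. ∎

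**Remark 4.3.** Let $F_0\ne0$ be compactly supported and divergence-free. Put $F=\prod(\square-\gamma)^{n_\gamma}F_0$, with the product over the unstable zeros of both sectors. Then $F$ is nonzero and excites nothing. The solution with $S=\kappa F$ and $\Xi=0$ has growth rate $0$.

## 5 Linear instability of the semiclassical Einstein equations

It remains to locate the zeros. By (4.1),

$$L(0)=0,\qquad L'(0)=-\frac1{96\pi^2m^2},\qquad 0<L(z)<\frac{|z|}{96\pi^2m^2}\quad\text{for }z<0,\tag{5.1}$$

and $L(z)\to+\infty$ as $z\to-\infty$.

### 5.1 Existence of an unstable mode

*Proof of Theorem 1.1, part 4.* In each case, a change of sign gives a negative zero.

Let $\xi\ne1/6$. Then $A_{\rm S}$ has degree two, so $\varepsilon Q_{\rm S}\to+\infty$ as $z\to-\infty$. Under (P1) we have $\varepsilon=1$ and $Q_{\rm S}(0)=-\lambda<0$. Under (P2) we have $\varepsilon=-1$ and $Q_{\rm S}>0$ just to the left of $0$.

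For the TT modes under (P1), $Q_{\rm TT}\to-\infty$ as $z\to-\infty$, while

$$Q_{\rm TT}(0)=0,\qquad Q_{\rm TT}'(0)=\frac{m^2}{720\pi^2}-\frac1{2\kappa_{\rm TT}} .$$

If $\kappa_{\rm TT}^{-1}>m^2/360\pi^2$, then $Q_{\rm TT}>0$ just to the left of $0$. ∎

### 5.2 The universal scale

*Proof of Theorem 1.1, part 5.* Suppose that $Q_\bullet$ has a zero in $[0,4m^2)$ and takes opposite signs near $-\infty$ and just to the left of $0$. Then it has exactly one unstable zero, which is negative and simple. Indeed, by Lemma 4.1(b), two real zeros leave no room for a conjugate pair, and the number of negative zeros is odd and at most two.

*The S modes.* Put $c_\xi=m^{-4}\big(\lambda-\frac14A_{\rm S}(m^2)L(m^2)\big)$, which is positive and depends only on $\xi$. The hypothesis on $\alpha_3$ says that $Q_{\rm S}(m^2)>0$. Also $Q_{\rm S}(0)<0$, and $Q_{\rm S}\to+\infty$ as $z\to-\infty$ because $\alpha_3<0$. So there is a single, simple unstable zero $-H_{\rm S}^2$. It satisfies

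$$H_0^2=H_{\rm S}^2+2\kappa|\alpha_3|H_{\rm S}^4+\tfrac\kappa2A_{\rm S}(-H_{\rm S}^2)L(-H_{\rm S}^2).$$

By (5.1), $H_{\rm S}<H_0$. Since $H_0^2<12m^2$, the ratio $A_{\rm S}(-H_{\rm S}^2)/m^4$ is bounded in terms of $\xi$. Dividing by $H_{\rm S}^2$ and using (5.1) again gives

$$1<\frac{H_0^2}{H_{\rm S}^2}\le1+2\kappa|\alpha_3|H_0^2+\frac{\kappa A_{\rm S}(-H_{\rm S}^2)}{192\pi^2m^2}\le1+C_\xi\,\kappa m^2\big(1+|\alpha_3|\kappa m^2\big).$$

*The TT modes.* The function $Q_{\rm TT}$ vanishes at $0$ and changes sign as in Section 5.1. So it has a single unstable zero $-H_{\rm TT}^2$, which satisfies

$$\alpha_4H_{\rm TT}^4=\frac{H_{\rm TT}^2}{2\kappa}-\tfrac12(A_{\rm TT}L)(-H_{\rm TT}^2)<\frac{H_{\rm TT}^2}{2\kappa}.$$

If $\alpha_4\ge(2\kappa H_{\rm S}^2)^{-1}$, then $H_{\rm TT}<H_{\rm S}$. Hence $H=H_{\rm S}$ and $n=1$. ∎

**Remark 5.1.** Under (P2), the condition $\xi\ne1/6$ cannot be dropped. Let $\xi=1/6$, and take the $z^2$-coefficients of both $B_\bullet$ large and positive. Each $Q_\bullet$ then vanishes at $0$ and at a point of $(0,m^2)$. It is also positive near $-\infty$ and just to the left of $0$. Any unstable zeros would thus come in an even number, and Lemma 4.1(b) forces $H=0$.

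## References

1. S. Galanda, P. Meda, S. Murro, N. Pinamonti, G. Schmid, *The semiclassical Einstein-Klein-Gordon system: asymptotic analysis of Minkowski spacetime*, arXiv:2604.01047.
2. G. T. Horowitz, *Semiclassical relativity: the weak-field limit*, Phys. Rev. D 21 (1980) 1445.
3. É. É. Flanagan, R. M. Wald, *Does back reaction enforce the averaged null energy condition in semiclassical gravity?*, Phys. Rev. D 54 (1996) 6233.
4. R. Martín, E. Verdaguer, *Stochastic semiclassical fluctuations in Minkowski spacetime*, Phys. Rev. D 61 (2000) 124024.
5. P. R. Anderson, C. Molina-París, E. Mottola, *Linear response, validity of semiclassical gravity, and the stability of flat space*, Phys. Rev. D 67 (2003) 024026.
6. E. Mottola, *Gravitational vacuum polarization: decoupling and the conformal anomaly*, arXiv:2607.18180.
7. P. Meda, N. Pinamonti, *Linear stability of semiclassical theories of gravity*, Ann. Henri Poincaré 24 (2023), arXiv:2201.10288.
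8. L. Hörmander, *The Analysis of Linear Partial Differential Operators I*, Springer, Section 7.4.
9. A. González Domínguez, S. E. Trione, *On the Laplace transforms of retarded, Lorentz-invariant functions*, Adv. Math. 31 (1979) 51.
10. S. Hollands, R. M. Wald, *Existence of local covariant time ordered products of quantum fields in curved spacetime*, Commun. Math. Phys. 231 (2002) 309.
11. S. Hollands, R. M. Wald, *Conservation of the stress tensor in perturbative interacting quantum field theory in curved spacetimes*, Rev. Math. Phys. 17 (2005) 227.
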